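\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand\ind[1]{\mathbf{1}_{\left\{#1\right\}}}

\title[Nucleation Times via Linear Test Functions]{Nucleation Times of Polymerization Processes:\\ A Short Proof with Linear Test Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stochastic polymerization model of Robert and Sun. It has total mass $N$, and polymers smaller than a nucleus size $n$ break at a large rate, of order $\Phi(N)$. Robert and Sun proved that the first nucleation time, divided by $\Phi(N)^{n-2}/N$, is asymptotically exponential, and that the time needed to polymerize a fraction $\delta$ of the mass is of the same order. We give a short proof of both statements. A polymer of size $k<n$ receives a weight, which is to first order its probability of reaching size $n$. The drift of the total weight then gives the nucleation rate directly, and a concave function of the total weight bounds the lag time. No induction on occupation measures and no coupling is needed.
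\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a polymerization process, elementary units called monomers assemble into chains. A chain grows by capturing one monomer at a time, and it may break into several pieces. If $\mathcal{X}_k$ stands for a polymer of size $k$, the reactions are
\[
\mathcal{X}_1+\mathcal{X}_k\longrightarrow\mathcal{X}_{k+1},\qquad
\mathcal{X}_k\longrightarrow\mathcal{X}_{a_1}+\cdots+\mathcal{X}_{a_p},\quad p\ge2,\ a_1+\cdots+a_p=k.
\]
Experiments started from monomers show a long and highly variable delay, followed by a fast conversion into polymers.

\subsection*{The Nucleation Phenomenon}
Robert and Sun~\cite{RS} explain this delay with a Markov model of total mass $N$. Polymers whose size is below a threshold $n\ge3$ (their $n_c$) break at a rate of order $\Phi(N)$, where $\Phi(N)\to\infty$. Polymers of size at least $n$ are called \emph{stable} and break at a constant rate. Building a first stable polymer is therefore a rare event. Its time scale and its rate turn out to be
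\begin{equation}\label{Psi}
\Psi(N)=\frac{\Phi(N)^{n-2}}{N}\qquad\text{and}\qquad \overline\rho=\lambda_1\prod_{k=2}^{n-1}\frac{\lambda_k}{\mu_k},
\end{equation}
where $\lambda_k$ and $\mu_k$ are the growth and fragmentation constants of size $k$.

\subsection*{The Main Results}
Let $T^N$ be the time at which the first stable polymer appears. Let $L^N_\delta$, the \emph{lag time}, be the time at which the mass of stable polymers reaches $\delta N$. We give a new proof of the results of~\cite{RS} (Theorem~1, Proposition~5 and Theorem~2 there), in two steps.
\begin{enumerate}
\item[1.] \emph{The variable $T^N/\Psi(N)$ converges in distribution to an exponential variable with parameter $\overline\rho$. If stable polymers are frozen, the successive nucleations converge to a Poisson process.} This is Theorem~\ref{ThPois}.

We exhibit a linear function $V$ of the state whose drift, added to the instantaneous nucleation rate, is nearly the constant $\overline\rho/\Psi(N)$. Both $V$ and its martingale part are negligible, so this constant is the effective nucleation rate.

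\item[2.] \emph{If stable polymers grow fast enough, $L_\delta^N$ is of order $\Psi(N)$.} This is Theorem~\ref{ThLag}.

We extend the weights to stable sizes. An explicit concave function of the total weight has a drift bounded below by a positive constant for as long as monomers are abundant. Its range has length $O(\Psi(N)+\log N)$, which bounds the mean duration of this period.
\end{enumerate}

\medskip\noindent{\bf Remarks}
\begin{enumerate}
\item[(i)] In~\cite{RS}, the first step rests on a bound for each coordinate, obtained from $M/M/\infty$ queues, on a triple induction for the time integrals of products of two coordinates, and on $n-2$ polynomial balance equations. Propositions~\ref{PropMass} and~\ref{PropDrift} below replace all of this.
\item[(ii)] The second step of~\cite{RS} uses a coupling with a multi-type branching process, and restarts the system after each failed attempt. Proposition~\ref{PropHit} treats nucleation, failures and growth with a single inequality.
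\item[(iii)] The fragmentation measures, the scaling functions and the initial states are as general as in~\cite{RS}. ``Fast enough'' is measured there by a constant $\kappa_0$. For the value of $\kappa_0$ constructed in~\cite{RS}, we do not need their monotonicity assumption A-4. Under A-4, the Appendix covers every other value allowed by their statement.
\end{enumerate}

\subsection*{Literature}
The model and the theorems are due to Robert and Sun~\cite{RS}, whose proof is the only earlier one that we know of. We keep two of their ideas: freezing the stable polymers, and deducing the Poisson limit from the convergence of a compensator. Lag times in models with two or three species were studied by Doumic et al.~\cite{DER}. Hingant and Yvinec~\cite{HY} obtain an exactly exponential nucleation time for a Becker--D\"oring process started from its quasi-stationary distribution. In their model the monomer concentration is fixed, so that clusters are independent.

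Our tools are classical. Adding a small corrector to remove fast variables is the perturbed test function method, see Papanicolaou et al.~\cite{PSV}. For reaction networks, Kang and Kurtz~\cite{KK} use linear combinations of species to separate time scales, and Cappelletti and Wiuf~\cite{CW} eliminate short-lived species by following the fate of a single molecule. Proposition~\ref{PropMass} is an exponential drift bound in the manner of Hajek~\cite{Hajek}. Proposition~\ref{PropHit} is a Foster--Lyapunov argument; see Doerr and K\"otzing~\cite{DK} for related hitting time bounds when the drift is proportional to the state. None of the results of these papers is invoked. Apart from Dynkin's formula for finite Markov chains and the variance of the associated martingale, we quote only the Poisson convergence criterion stated before Theorem~\ref{ThPois}.

\subsection*{Outline of the Paper}
Section~\ref{SecModel} defines the model. Section~\ref{SecFirst} treats the first nucleation time and Section~\ref{SecLag} the lag time. The Appendix is a complement on the constant $\kappa_0$.

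\section{Stochastic Model}\label{SecModel}
A state is a sequence $u=(u_k)_{k\ge1}$ of non-negative integers, where $u_k$ counts the polymers of size $k$. We denote by $\mathcal{S}_p$ the finite set of states of mass $\sum_k ku_k=p$, and by $e_k$ the $k$th unit vector. Polymers of sizes $2,\dots,n-1$ are called \emph{unstable}. For a state $u\in\mathcal{S}_N$, the letter $c$ always denotes its monomer concentration $u_1/N$.

\subsection*{Growth and Fragmentation}
Fix positive constants $\lambda_k$, $k\ge1$, and $\mu_2,\dots,\mu_n$. We write $\Phi$ and $\Psi$ for $\Phi(N)$ and $\Psi(N)$. A polymer of size $k$ captures a monomer at rate $\lambda_kc$. If $k\ge2$, it breaks at rate
\[
\mu_k^N=\Phi\mu_k\quad\text{if }k<n,\qquad\quad \mu_k^N=\mu_n\quad\text{if }k\ge n.
\]
It is then replaced by a family $y$ of smaller polymers, drawn from a probability distribution $\nu_k$ on $\mathcal{S}_k\setminus\{e_k\}$. The number of fragments of size at least $\ell$ is $R_\ell(y)=\sum_{i\ge \ell}y_i$.

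\medskip\noindent{\bf Assumptions}
\begin{enumerate}
\item[A-1)] $\underline\lambda=\inf_k\lambda_k>0$.
\item[A-2)] $\Psi(N)/\log N\to\infty$.
\item[A-3)] There is a constant $C_0$ such that, for all large $k$, $\nu_k(\sum_{i<n}y_i\le C_0)=1$. Moreover $\liminf_k\nu_k(R_n\ge2)>0$.
\end{enumerate}
These conditions are part of Assumptions A${}^*$ of~\cite{RS}, and they are in force throughout.

\subsection*{The Infinitesimal Generator}
The polymerization process $(U^N(t))$ is the Markov chain on $\mathcal{S}_N$ with generator
\begin{multline}\label{Gen}
\Omega F(u)=\sum_{k\ge1}\lambda_k c\,u_k\big[F(u+e_{k+1}-e_k-e_1)-F(u)\big]\\
+\sum_{k\ge2}\mu_k^Nu_k\int\big[F(u+y-e_k)-F(u)\big]\,\nu_k(\diff y),
\end{multline}
where the term $k=1$ is present only if $u_1\ge2$. The \emph{frozen process} $(X^N(t))$ has the same initial state and the same transitions, except that polymers of size $n$ neither grow nor break. Its generator $\Omega_X$ is obtained by restricting both sums to $k<n$.

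\subsection*{Condition for the Initial State}
Let $k_c$ be the largest $k\ge 1$ such that $N/\Phi^{k-1}\to\infty$. By A-2, $k_c\le n-2$. As in~\cite{RS}, there is no stable polymer at time $0$ and, for every $\eps>0$ and $2\le k\le k_c$, in probability,
\begin{equation}\tag{I}\label{init}
\frac{U_1^N(0)}{N}\to1,\qquad \frac{\Phi^{k-1-\eps}}{N}U_k^N(0)\to0,\qquad \Phi^{-\eps}\sum_{j=k_c+1}^{n-1}U_j^N(0)\to0 .
\end{equation}
Only $\eps=1$ is needed. Since $\Phi^{k-n}=\Psi^{-1}\Phi^{k-2}/N$, and $\Phi^{j-n}\le\Phi^{-1}$ for $j<n$, there are constants $\eps_N\to0$ such that
\begin{equation}\label{init2}
1-\frac{U_1^N(0)}{N}+\sum_{k=2}^{n-1}\Phi^{k-n}U_k^N(0)\le\eps_N
\end{equation}
with probability tending to $1$. Conditioning on this event changes all probabilities by $o(1)$. We may therefore assume that~\eqref{init2} holds almost surely.

\subsection*{Nucleation Times}
For $\delta\in(0,1)$, set
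\[
T^N=\inf\{t\ge0: U_n^N(t)=1\},\qquad L_\delta^N=\inf\Big\{t\ge0:\sum_{k\ge n}kU_k^N(t)\ge\delta N\Big\}.
\]
The processes $U^N$ and $X^N$ have the same law up to and including the creation of the first stable polymer.

In what follows, $b$ and $C$ are positive constants which may change from line to line. They do not depend on $N$, on the state or on time. All inequalities are meant for $N$ large enough.

\section{The First Instant of Nucleation}\label{SecFirst}
We first check that unstable polymers carry a negligible part of the mass. We then compute the drift of a weighted count of these polymers, and the Poisson limit follows.

\begin{prop}\label{PropMass}
For every $t>0$, both for $Y=X^N$ and for $Y=U^N$,
\[
\sup_{s\le\Psi t}\ \frac1N\sum_{k=2}^{n-1}kY_k(s)\longrightarrow0\quad\text{in probability.}
\]
\end{prop}
\begin{proof}
Let $B(u)=\sum_{k=2}^{n-1}(k-1)u_k$. The unstable mass is at most $2B$. The function $B$ can increase only when a polymer of size at most $n-2$ grows or when a stable polymer breaks. These transitions have total rate at most $CN$ and, by A-3, they add at most a constant $J\ge1$ to $B$. Fragmentations of unstable polymers have total rate at least $b\Phi B$, and each of them lowers $B$ by at least $1$.

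Let $z=\Phi^{1/(2J)}$, so that $z\ge2$ for large $N$. For either process, the generator applied to $z^B$ is at most
\[
z^B\big(CN\sqrt\Phi-b\Phi B/2\big).
\]
Fix $\eps>0$. This expression is negative when $B\ge\eps N$, so it is at most $CN\sqrt\Phi\,z^{\eps N}$ in every state. By~\eqref{init2}, $B(Y(0))\le\eps N$. Let $\sigma$ be the first time at which $B(Y)\ge2\eps N$. Dynkin's formula at time $\sigma\wedge\Psi t$ gives
\[
\P(\sigma\le\Psi t)\le z^{-\eps N}\big(1+CN\sqrt\Phi\,\Psi t\big)\le\Phi^{-\eps N/(2J)}\big(1+Ct\,\Phi^{n}\big)\longrightarrow0.\qedhere
\]
\end{proof}

For a fixed $\theta>0$, define the weights
\[
w_1^\theta=0,\qquad w_k^\theta=\prod_{j=k}^{n-1}\frac{\theta\lambda_j}{\Phi\mu_j}\quad(2\le k<n),\qquad w_n^\theta=1.
\]
For $2\le k\le n$, $w_k^\theta$ is a constant multiple of $\Phi^{k-n}$. To first order, it is the probability that a polymer of size $k$ reaches size $n$ without breaking when the monomer concentration is $\theta$. By construction,
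\begin{equation}\label{wid}
\lambda_1Nw_2^\theta=\theta^{n-2}\,\frac{\overline\rho}{\Psi},\qquad\quad \theta\lambda_kw^\theta_{k+1}=\Phi\mu_kw^\theta_k\quad(2\le k<n).
\end{equation}
For a state $x$ of the frozen process, put
\[
V_\theta(x)=\sum_{k=2}^{n-1}w_k^\theta x_k,\qquad V=V_1,\qquad H=\frac1\Psi+\Phi V,\qquad r(x)=\lambda_{n-1}c\,x_{n-1}.
\]
Thus $r$ is the rate at which $x_n$ increases. Let $\Gamma(x)$ be the sum, over all transitions from $x$, of the rate multiplied by the square of the jump of $V$.

\begin{prop}[Drift Estimates]\label{PropDrift}
In every state of the frozen process,
\begin{align}
\Omega_XV_2+r&\le C/\Psi-b\Phi V_2,\label{d1}\\
\big|\Omega_XV+r-\overline\rho/\Psi\big|&\le C\,(1-c+1/\Phi)\,H,\label{d2}\\
\Gamma&\le CH/\Phi.\label{d3}
\end{align}
\end{prop}
\begin{proof}
Applying $\Omega_X$ to the linear function $V_\theta(x)+x_n$ gives
\begin{multline*}
\Omega_XV_\theta(x)+r(x)=\lambda_1Nc^2w_2^\theta\ind{x_1\ge2}\\
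+\sum_{k=2}^{n-1}x_k\Big[\lambda_kc\,(w^\theta_{k+1}-w^\theta_k)-\Phi\mu_kw^\theta_k+\Phi\mu_k\int V_\theta(y)\,\nu_k(\diff y)\Big].
\end{multline*}
A polymer of size $k<n$ has at most $k$ fragments, all of size less than $k$. Hence $V_\theta(y)\le Cw_k^\theta/\Phi$ under $\nu_k$. With~\eqref{wid} we obtain, uniformly in $x$,
\begin{equation}\label{key}
\Omega_XV_\theta+r=\theta^{n-2}\frac{\overline\rho}{\Psi}c^2\ind{x_1\ge2}+\Big(\frac c\theta-1\Big)\Phi\sum_{k=2}^{n-1}\mu_kw_k^\theta x_k+O(V_\theta).
\end{equation}
For $\theta=2$ we have $c/\theta-1\le-1/2$, which gives~\eqref{d1}. For $\theta=1$ we get~\eqref{d2}, because $0\le1-c^2\ind{x_1\ge2}\le2(1-c)$.

Write $w_k=w_k^1$. The growth of a polymer of size $k\le n-2$ changes $V$ by at most $w_{k+1}$. Any other transition of a polymer of size $k$ changes it by at most $w_k$. Therefore
\[
\Gamma(x)\le C\Big(Nw_2^2+\sum_{k=2}^{n-2}w_{k+1}^2x_k+\Phi\sum_{k=2}^{n-1}w_k^2x_k\Big).
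\]
Every weight appearing here is at most $C/\Phi$. Bounding one factor of each square in this way and using~\eqref{wid} gives~\eqref{d3}.
\end{proof}

\begin{corollary}\label{CorBounds}
As $N\to\infty$, $\sup_{s\ge0}\E V(X^N(s))\to0$. Moreover, for all $t\ge0$,
\[
\E X_n^N(\Psi t)+\E\int_0^{\Psi t}H(X^N(s))\diff s\le C(1+t).
\]
\end{corollary}
\begin{proof}
Let $m(s)=\E V_2(X^N(s))$, and note that $V\le V_2$. By~\eqref{init2}, $m(0)\le C\eps_N$. By~\eqref{d1},
\[
m'(s)+\E\, r(X^N(s))+b\Phi m(s)\le C/\Psi.
\]
Since $r\ge0$, this implies $m(s)\le m(0)+C/(b\Phi\Psi)$, which proves the first claim. For the second, integrate the same inequality over $[0,\Psi t]$ and use $\E X_n^N(\Psi t)=\E\int_0^{\Psi t}r(X^N(s))\diff s$.
\end{proof}

We use the following standard criterion, which goes back to Brown~\cite{Brown}; see Theorem~VIII.3.36 of Jacod and Shiryaev~\cite{JS}. \emph{Consider a sequence of counting processes, started at $0$ and with unit jumps. If their compensators at time $t$ converge in probability to $\rho t$ for every $t\ge0$, then the processes converge in distribution, for the Skorohod topology, to a Poisson process with rate $\rho$.}

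\begin{theorem}\label{ThPois}
Under Condition~\eqref{init}, $(X_n^N(\Psi t))_{t\ge0}$ converges in distribution to a Poisson process with rate $\overline\rho$. Consequently, $T^N/\Psi$ converges in distribution to an exponential variable with parameter $\overline\rho$.
\end{theorem}
\begin{proof}
The compensator of $(X_n^N(\Psi t))$ is $\Lambda^N(t)=\int_0^{\Psi t}r(X^N(s))\diff s$. Introduce the martingale
\[
M^N(t)=V(X^N(t))-V(X^N(0))-\int_0^t\Omega_XV(X^N(s))\diff s.
\]
For fixed $t>0$,
\begin{multline}\label{decomp}
\Lambda^N(t)-\overline\rho t=V(X^N(0))-V(X^N(\Psi t))+M^N(\Psi t)\\
+\int_0^{\Psi t}\Big(\Omega_XV+r-\frac{\overline\rho}{\Psi}\Big)(X^N(s))\diff s.
\end{multline}
By Corollary~\ref{CorBounds}, the first two terms on the right tend to $0$ in $L^1$, and the variables $I_N=\int_0^{\Psi t}H(X^N(s))\diff s$ are bounded in $L^1$. By~\eqref{d3},
\[
\E\big(M^N(\Psi t)^2\big)=\E\int_0^{\Psi t}\Gamma(X^N(s))\diff s\le C\,\E(I_N)/\Phi\longrightarrow0.
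\]
By~\eqref{d2}, the last term of~\eqref{decomp} is at most $C(\eta_N+1/\Phi)I_N$ in absolute value, where
\[
\eta_N=\sup_{s\le\Psi t}\Big(1-\frac{X_1^N(s)}N\Big)\le\sup_{s\le\Psi t}\frac1N\sum_{k=2}^{n-1}kX_k^N(s)+\frac nN X_n^N(\Psi t).
\]
Proposition~\ref{PropMass} and Corollary~\ref{CorBounds} show that $\eta_N\to0$ in probability. Hence $\Lambda^N(t)\to\overline\rho t$ in probability, and the criterion applies. Finally,
\[
\P(T^N>\Psi t)=\P\big(X_n^N(\Psi t)=0\big)\longrightarrow e^{-\overline\rho t}.\qedhere
\]
\end{proof}

\section{Asymptotic Growth of the Lag Time}\label{SecLag}
We return to the process $U^N$. We choose weights for the stable sizes so that every polymer gains, on average, more weight than it loses.

\subsection{Weights of Stable Polymers}
Call a number $\kappa>0$ \emph{admissible} if there are constants $a\in(0,1]$, $D<\infty$ and $1=g_n\le g_{n+1}\le\cdots\le D$ such that
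\begin{equation}\label{adm}
\kappa(g_{k+1}-g_k)+\int\Big(D\wedge\sum_{j\ge n}g_jy_j\Big)\nu_k(\diff y)\ge(1+a)g_k\qquad\text{for all }k\ge n.
\end{equation}
By A-3, a large enough polymer always leaves a stable fragment. So there are $k_0>n$ and $\eps_0>0$ such that $\nu_k(R_n\ge1)=1$ and $\nu_k(R_n\ge2)\ge\eps_0$ for all $k\ge k_0$. The constant $\kappa_0$ of~\cite{RS} is obtained, in the proof of their Proposition~6, by taking it so large that
\begin{equation}\label{kappa}
(1+\eps_0)\Big(\frac{\kappa_0}{1+\kappa_0}\Big)^{k_0-n}>1.
\end{equation}

\begin{lemma}\label{LemAdm}
Every $\kappa_0>0$ satisfying~\eqref{kappa} is admissible.
\end{lemma}
\begin{proof}
Choose $a\in(0,1]$ so small that $q=1+(1+a)/\kappa_0$ satisfies $(1+a)q^{k_0-n}\le1+\eps_0$. Take $g_k=q^{(k\wedge k_0)-n}$ and $D=2$. If $k<k_0$, the first term of~\eqref{adm} equals $(1+a)g_k$. If $k\ge k_0$, the integral is at least $\int(2\wedge R_n)\diff\nu_k\ge1+\eps_0\ge(1+a)g_k$.
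\end{proof}

\subsection{Limit Results}
From now on $\kappa_0$ is admissible, and we set $c_0=\kappa_0\mu_n/\underline\lambda$.

\begin{prop}\label{PropHit}
Assume that $c_0<1$ and let $\tau^N=\inf\{t\ge0:U_1^N(t)<c_0N\}$. For any initial state in $\mathcal{S}_N$,
\[
\E(\tau^N)\le C(\Psi+\log N).
\]
\end{prop}
\begin{proof}
Take $a$, $D$ and $(g_k)_{k\ge n}$ from~\eqref{adm}. For $k<n$, set $g_k=w_k^\theta$ with $\theta=c_0/4$. For large $N$ we have $g_k\le g_{k+1}/2$ when $k<n$, so the whole sequence is non-decreasing. Let $G(u)=\sum_kg_ku_k$.

Fix a state $u$ with $c\ge c_0$. For every $k\ge2$,
\begin{equation}\label{gain}
\lambda_kc\,(g_{k+1}-g_k)+\mu_k^N\int\big(D\wedge G(y)\big)\,\nu_k(\diff y)\ge(1+a)\mu_k^Ng_k.
\end{equation}
For $k\ge n$ this follows from~\eqref{adm}, since $\lambda_kc\ge\kappa_0\mu_n$. For $k<n$, the first term alone is at least $\lambda_kc_0g_{k+1}/2$, which equals $2\mu_k^Ng_k$ by~\eqref{wid}.

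Choose a constant $A>D$ such that $\big((A+D)/(A-D)\big)^2\le1+a/2$. For $v>-A$, define
\[
f(v)=\log(A+v)-\frac{\Psi}{A+v},\qquad\text{so that}\qquad f'(v)=\frac1{A+v}+\frac{\Psi}{(A+v)^2}.
\]
This function is increasing and concave. Put $v=G(u)$ and $p=f'(v+D)$. By the choice of $A$,
\[
p\le f'\le(1+a/2)p\qquad\text{on }[v-D,v+D].
\]
The growth of a polymer of size $k$ thus increases $f\circ G$ by at least $p(g_{k+1}-g_k)$. Its fragmentation into $y$ changes $f\circ G$ by
\[
f\big(v-g_k+G(y)\big)-f(v)\ge p\big(D\wedge G(y)\big)-(1+a/2)p\,g_k.
\]
Insert these bounds in~\eqref{Gen}. Using~\eqref{gain}, and then~\eqref{wid} and $\mu_k^N\ge\mu_n$, we get
\[
\Omega(f\circ G)(u)\ge p\Big(\lambda_1Nc_0^2g_2+\frac a2\sum_{k\ge2}\mu_k^Ng_ku_k\Big)\ge b\,f'(v)\Big(\frac1\Psi+v\Big).
\]
The function $f$ was chosen so that the last product is bounded below:
\[
f'(v)\Big(\frac1\Psi+v\Big)\ge\frac{(v+\Psi)(v+1/\Psi)}{(A+v)^2}\ge\frac{1+v^2}{(A+v)^2}\ge\frac1{1+A^2}.
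\]
Hence $\Omega(f\circ G)\ge b$ in every state visited before $\tau^N$. Since $0\le G\le DN$, Dynkin's formula gives, for all $t\ge0$,
\[
b\,\E(\tau^N\wedge t)\le f(DN)-f(0)\le\log(1+N)+\Psi.
\]
It remains to let $t\to\infty$.
\end{proof}

\begin{theorem}[Order of the Lag Time]\label{ThLag}
Assume Condition~\eqref{init}, and let $\kappa_0$ be admissible, for instance given by~\eqref{kappa}. If $\underline\lambda>\kappa_0\mu_n$ and $0<\delta<1-\kappa_0\mu_n/\underline\lambda$, there is a constant $C$ such that, for all $0<K_1<K_2$,
\[
\liminf_{N\to\infty}\P\Big(K_1\le\frac{L_\delta^N}{\Psi(N)}\le K_2\Big)\ge e^{-\overline\rho K_1}-\frac C{K_2}.
\]
In particular, for every $\eps>0$, the left-hand side exceeds $1-\eps$ for suitable $K_1$ and $K_2$.
\end{theorem}
\begin{proof}
Since $L_\delta^N\ge T^N$, Theorem~\ref{ThPois} gives $\liminf_N\P(L_\delta^N\ge K_1\Psi)\ge e^{-\overline\rho K_1}$.

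By Proposition~\ref{PropHit}, A-2 and Markov's inequality, $\tau^N\le K_2\Psi$ with probability at least $1-C/K_2$. By Proposition~\ref{PropMass}, with probability tending to $1$, the unstable mass stays below $(1-c_0-\delta)N$ up to time $K_2\Psi$. When both events occur, conservation of mass shows that the stable mass at time $\tau^N$ is at least $\delta N$. Hence $L_\delta^N\le\tau^N\le K_2\Psi$.
\end{proof}

\section{Appendix: The Constant $\kappa_0$}
Let $Z^\kappa$ be the following branching process, started from one polymer of size $n$. Each polymer grows by one unit at rate $\kappa$ and breaks at rate $1$, according to $\nu_k$ if its size is $k$. Fragments of size less than $n$ are discarded. Let $|Z^\kappa(t)|$ be the number of polymers at time $t$.

The \emph{statement} of Proposition~6 of~\cite{RS} asks only that $|Z^\kappa(t)|$ grow exponentially with positive probability for every positive $\kappa\ge\kappa_0$. This can hold for values of $\kappa_0$ smaller than those given by~\eqref{kappa}. We show that Theorem~\ref{ThLag} covers these values too, under the remaining assumption of~\cite{RS}:
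\begin{enumerate}
\item[A-4)] For all $\ell$ and $i$, the map $k\mapsto\nu_k(R_\ell\ge i)$ is non-decreasing.
\end{enumerate}
(In the formula for A-4 printed in~\cite{RS}, the $y_i$ are to be read as the sizes of the fragments, as they are in the proofs of Propositions~1 and~8 there.)

\begin{prop}\label{PropSharp}
Under A-4, if $\kappa>0$ and $|Z^\kappa(t)|\to\infty$ with positive probability, then $\kappa$ is admissible.
\end{prop}
\begin{proof}
For a sequence $h=(h_k)_{k\ge n}$, with the convention $h_{n-1}=0$, and for $d\in\N\cup\{\infty\}$, set
\[
\langle h,y\rangle_d=\sum_{\ell\ge n}(h_\ell-h_{\ell-1})\big(R_\ell(y)\wedge d\big),\qquad
(Q_dh)_k=\frac{\kappa h_{k+1}+\int\langle h,y\rangle_d\,\nu_k(\diff y)}{1+\kappa}.
\]
Thus $\langle h,y\rangle_d$ is the sum of $h$ over the $d$ largest stable fragments, or over all of them if there are fewer. By A-4, for finite $d$ the linear map $Q_d$ preserves the cone of bounded, non-negative, non-decreasing sequences.

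Count each growth or fragmentation as the death of a polymer and the birth of its successors. Lifetimes are then independent exponential variables with parameter $1+\kappa$, independent of the genealogy, and generation $j$ has mean size $(Q_\infty^j\mathbf 1)_n$. Hence
\[
\E|Z^\kappa(t)|=\sum_{j\ge0}e^{-(1+\kappa)t}\frac{((1+\kappa)t)^j}{j!}\,(Q_\infty^j\mathbf 1)_n.
\]
The left-hand side is unbounded by Fatou's lemma. So $(Q_\infty^j\mathbf 1)_n=\beta^j$ for some $j\ge1$ and $\beta>1$. Polymers of the generations before $j$ have size less than $d=n+j$, and therefore $(Q_d^j\mathbf 1)_n=\beta^j$ as well. Since $Q_d^j\mathbf 1$ is non-decreasing, $Q_d^j\mathbf 1\ge\beta^j\mathbf 1$.

The sequence $h=\sum_{i=0}^{j-1}\beta^{-i}Q_d^i\mathbf 1$ lies in the cone, and
\[
Q_dh-\beta h=\beta\big(\beta^{-j}Q_d^j\mathbf 1-\mathbf 1\big)\ge0.
\]
Thus $g=h/h_n$ satisfies $\kappa(g_{k+1}-g_k)+\int\langle g,y\rangle_d\,\nu_k(\diff y)\ge\beta g_k$ for all $k\ge n$. This implies~\eqref{adm} with $D=d\sup_kg_k$ and $a=(\beta-1)\wedge1$.
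\end{proof}

If $\kappa_0$ is any constant for which Proposition~6 of~\cite{RS} holds, every $\kappa>\kappa_0$ is therefore admissible. The conditions on $\underline\lambda$ and $\delta$ in Theorem~\ref{ThLag} are strict inequalities, so they remain true for some $\kappa>\kappa_0$. The conclusion of the theorem thus holds for this $\kappa_0$.

\end{document}
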